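\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bL}{\underline{L}}
\newcommand{\Ld}{L^{\div}}
\newcommand{\EC}{\mathit{EC}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\FPpoly}{\mathrm{FP/poly}}
\newcommand{\ERpoly}{\exists\RR/\mathrm{poly}}
\newcommand{\sharpP}{\#\mathrm{P}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\title{The Complexity of Cyclotomic Polynomials\\ and of Irreducible Factors}
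\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polynomial $Y^N-1$ can be evaluated with $O(\log N)$ operations.
We prove that its irreducible factor $\Phi_N$ cannot be evaluated with
$(\log N)^{O(1)}$ operations, unless $\NP\subseteq\Ppoly$. For programs with
arbitrary complex constants we assume the generalized Riemann hypothesis.
Divisions do not help unless $\coNP\subseteq\ERpoly$.
The proof encodes graph colorings by Dirichlet characters and rests on the
nonvanishing of $L(1,\chi)$.
As a consequence, there are irreducible plane curves for which membership is
easy to decide, while their equations are hard to evaluate. This gives
conditional negative answers to two questions of B\"urgisser. We also place the
statement ``computing is no harder than deciding'' for irreducible complex
hypersurfaces between two collapses: it follows from $\VP_\nb=\VNP_\nb$, and
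under the generalized Riemann hypothesis it implies $\sharpP\subseteq\FPpoly$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{se:intro}

To find out whether a polynomial vanishes at a point, it is not always
necessary to evaluate it. A complex number $y$ is a primitive $N$th root of
unity exactly when $y^N=1$ and $y^{N/p}\ne1$ for all primes $p\mid N$, and this
can be checked with $O(\log^2N)$ operations. The minimal polynomial of these
numbers is, for $N>1$,
\begin{equation}\label{eq:moebius}
 \Phi_N(Y)=\prod_{d\mid N}(1-Y^d)^{\mu(N/d)} .
\end{equation}
The number of nontrivial factors in this formula is exponential in the number of
primes dividing~$N$. We show that, under standard hypotheses, no method of
evaluation is polynomial in $\log N$. We then use this to compare the
complexity of deciding and of computing for irreducible hypersurfaces.

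\subsection{Decision, Computation, and Irreducible Factors}

We use the notation of B\"urgisser~\cite{buer:04}; see~\cite{bucs} for formal
definitions. The ground field is $\RR$ or $\CC$, and $\CC$ unless we say
otherwise. The {\em complexity} $L(g)$ of a polynomial $g$ is the length of a
shortest division-free straight-line program for $g$, with free use of
constants. We write $\Ld(g)$ if divisions are allowed, and $\bL(g)$ for the
approximative (border) complexity. The {\em decision complexity} $C(g)$ is the
least depth of an algebraic computation tree for the zero set of~$g$. The
{\em exclusion complexity} $\EC(g)$ is the least complexity of a nonzero
multiple of~$g$.

Kaltofen~\cite{kalt} bounded the complexity of a factor $g$ of $f$ by a
polynomial in $L(f)$, the degree of $g$, and the multiplicity of~$g$.
B\"urgisser~\cite{buer:04} removed the multiplicity at the price of
approximation:
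\begin{equation}\label{eq:buer}
 \bL(g)\le(\EC(g)+\deg g)^{O(1)} .
\end{equation}
His Factor Conjecture asserts the same bound for $L(g)$. In the other direction,
Lipton and Stockmeyer~\cite{list} showed that easy polynomials of exponential
degree can have hard factors. Their factors are reducible, and the argument does
not apply to irreducible ones. For the irreducible generator $g$ of a
hypersurface in $\RR^n$ or $\CC^n$, B\"urgisser~\cite[\S1.1]{buer:04} asked
whether
\begin{align}
 L(g)&\le \EC(g)^{O(1)} , \tag{Q1}\label{Q1}\\
 L(g)&\le C(g)^{O(1)} . \tag{Q2}\label{Q2}
\end{align}
Since $\EC(g)\le C(g)$ for such $g$ \cite[Lemma~1.1]{buer:04}, (\ref{Q1})
implies~(\ref{Q2}). He expected negative answers, and he asked whether these
statements are equivalent to collapses of complexity classes.

Plaisted~\cite{plai} proved that several problems on divisors and common roots
of sparse polynomials are NP-hard; see~\cite{cao} for recent work. Such results
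concern algorithms that receive the polynomials as input. They do not by
themselves bound the length of a program for one fixed factor. Dutta, Jindal,
Pandey, and Sinhababu~\cite{djps} obtained lower bounds for certain truncated
power series from the hardness of integer factoring. We are not aware of an
earlier superpolynomial lower bound for cyclotomic polynomials, even a
conditional one.

\subsection{Main Results}

We write GRH for the generalized Riemann hypothesis for Dedekind zeta functions.
The class $\exists\RR$ consists of the problems that reduce in polynomial time
to the existential theory of the reals. In the following theorem, $N$ ranges
over the squarefree integers.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[\rm(1)] Suppose that for all $N$ and all primes $\ell$, the function
$\FF_\ell\to\FF_\ell$, $a\mapsto\Phi_N(a)$, has Boolean circuits of size
polynomial in $\log N+\log\ell$. Then $\NP\subseteq\Ppoly$.
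\item[\rm(2)] Assume GRH. If $L(\Phi_N)$ is polynomially bounded in $\log N$,
then $\NP\subseteq\Ppoly$.
\item[\rm(3)] If $\Ld(\Phi_N)$ is polynomially bounded in $\log N$, then
$\coNP\subseteq\ERpoly$.
\end{enumerate}
\end{theorem}

Part~(1) covers, without GRH, straight-line programs whose only constant is~$1$.
It also covers algorithms that are given the factorization of~$N$.
Approximative programs are treated in Proposition~\ref{pro:border}.

Over $\CC$, the polynomial $\Phi_N$ splits. However, it is the restriction to a
line of an absolutely irreducible polynomial whose zero set is easy to decide.

\begin{theorem}\label{th:curve}
For every $N>1$ there is a polynomial $g_N\in\ZZ[Y,Z]$, the irreducible generator
of a curve both in $\RR^2$ and in $\CC^2$, such that
\[
 g_N(Y,0)=\Phi_N(Y),\qquad \EC(g_N)\le C(g_N)=O(\log^2N).
\]
Hence, if GRH holds and $\NP\not\subseteq\Ppoly$, then {\rm(\ref{Q1})} and
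{\rm(\ref{Q2})} fail over $\RR$ and over~$\CC$. If $\coNP\not\subseteq\ERpoly$,
they fail even with $\Ld$ in place of~$L$.
\end{theorem}

The {\em radical conjecture} of Dutta, Saxena, and Sinhababu~\cite{dss} states
that
\[
 \min\{\deg\rad(f),\,L(\rad(f))\}\le L(f)^{O(1)},
\]
where $\rad(f)$ is the squarefree part of $f\neq0$. It would imply the Factor
Conjecture.

\begin{corollary}\label{cor:rad}
If GRH holds and $\NP\not\subseteq\Ppoly$, then the radical conjecture is false,
even for univariate polynomials.
\end{corollary}

We turn to the question about collapses. The equality $\VP_\nb=\VNP_\nb$ is the
version of $\VP=\VNP$ without degree bounds. It says that
\begin{equation}\label{eq:sum}
 L\Big(\sum_{e\in\{0,1\}^m}F(X,e)\Big)\le(L(F)+m)^{O(1)}
 \quad\text{for all polynomials $F$.}
\end{equation}

\begin{theorem}\label{th:collapse}
\begin{enumerate}
\item[\rm(1)] If $\VP_\nb=\VNP_\nb$ over $\CC$, then {\rm(\ref{Q2})} holds
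over~$\CC$.
\item[\rm(2)] Assume GRH. If {\rm(\ref{Q2})} holds over $\RR$ or over $\CC$,
then $\sharpP\subseteq\FPpoly$.
\end{enumerate}
\end{theorem}

Koiran and Perifel~\cite{kope} derive the collapse without degree bounds from
the constant-free version of $\VP=\VNP$. With arbitrary constants their argument
needs GRH. Under GRH we therefore have, over $\CC$,
\[
 \VP=\VNP\ \Longrightarrow\ \text{(\ref{Q2})}\ \Longrightarrow\
 \sharpP\subseteq\FPpoly .
\]
Part~(1) also shows that some hypothesis is needed in
Theorem~\ref{th:main}(2): an unconditional superpolynomial lower bound for
$L(\Phi_N)$ would separate $\VP_\nb$ from $\VNP_\nb$.

These results have limits. The two ends of the above chain are not known to be
equivalent (see~\cite{kope}), so we do not obtain an exact equivalence. We also
do not settle the Factor Conjecture, or whether $\VP$ is closed under
approximation.

Section~\ref{se:roots} relates values of $\Phi_N$ to graph colorings, and
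Section~\ref{se:lower} deduces Theorem~\ref{th:main}.
Section~\ref{se:appl} contains the proofs of Theorem~\ref{th:curve} and
Theorem~\ref{th:collapse}(2). Theorem~\ref{th:collapse}(1) is proved in
Section~\ref{se:converse}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclotomic Polynomials at Roots of Unity}\label{se:roots}

The idea is as follows. Let $\eta$ be a root of unity of order $M$ coprime
to~$N$. Whether $\Phi_N(\eta)=1$ is governed by the characters $\chi$ modulo $M$
that satisfy $\chi(p)\ne1$ for all primes $p\mid N$. We choose the primes so that
such characters correspond to proper colorings of a graph. One integer $N$
serves for all graphs on $n$ vertices, and the graph is selected by~$\eta$.

\subsection{Preliminaries}

We use two classical theorems.

\smallskip
{\em Dirichlet's theorem} \cite[Cor.~4.4 and Thm.~4.9]{wash}.
If $\chi$ is an even primitive character modulo $M>1$ and $\eta=e^{2\pi i/M}$,
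then
\begin{equation}\label{eq:dirichlet}
 \sum_{u\in(\ZZ/M)^\times}\overline\chi(u)\log|1-\eta^u|\ne0 .
\end{equation}
Indeed, this sum is a nonzero multiple of $L(1,\chi)$.

\smallskip
{\em Linnik's theorem} \cite[Chap.~18]{iwko}.
Every invertible residue class modulo $M>1$ contains a prime of size
$M^{O(1)}$.

\smallskip
The character expansion of $\log\Phi_N(\eta)$ in the next proof is due to
Bzd\k{e}ga, Herrera-Poyatos, and Moree~\cite{bhm}.

\begin{lemma}\label{le:char}
Let $M,N>1$ be coprime, let $N$ be squarefree, and let $\eta$ be a primitive
$M$th root of unity.
\begin{enumerate}
\item[\rm(1)] If for every character $\chi$ modulo $M$ there is a prime
$p\mid N$ with $\chi(p)=1$, then $\Phi_N(\eta)=1$.
\item[\rm(2)] If some even primitive character $\chi$ modulo $M$ satisfies
$\chi(p)\ne1$ for all primes $p\mid N$, then $\Phi_N(\eta)\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
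Put $G=(\ZZ/M)^\times$ and consider the element
\[
 \theta=\prod_{p\mid N}([p]-[1])=\sum_{d\mid N}\mu(N/d)\,[d]
       =\sum_{u\in G}\theta_u[u]
\]
of the group ring $\ZZ[G]$. By~(\ref{eq:moebius}) we have
$\Phi_N(\eta)=\prod_u(1-\eta^u)^{\theta_u}$.

(1) Every character of $G$ annihilates $\theta$. Hence $\theta=0$ and
$\Phi_N(\eta)=1$.

(2) Suppose that $\Phi_N(\eta)=1$. By Galois conjugation, $\Phi_N$ takes the
value~$1$ at every primitive $M$th root of unity, so we may assume
$\eta=e^{2\pi i/M}$. Then
\[
 0=\sum_{u\in G}\overline\chi(u)\log|\Phi_N(\eta^u)|
  =\prod_{p\mid N}(\chi(p)-1)\cdot\sum_{u\in G}\overline\chi(u)\log|1-\eta^u| ,
\]
which contradicts~(\ref{eq:dirichlet}).
\end{proof}

\subsection{Encoding of Graphs}\label{sse:graphs}

Fix $n\ge2$. Let $I$ consist of the vertices $i\in\{1,\ldots,n\}$ and the pairs
$ij$ with $i<j$. Assign to the indices $a\in I$ the first $|I|$ primes
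$q_a\equiv1\pmod5$, and choose $\gamma_a\in(\ZZ/q_a)^\times$ of order~$5$.
Put $M^*=\prod_aq_a$. The prime number theorem for progressions gives
$\log M^*=O(n^2\log n)$.

By Linnik's theorem there are primes $p_a$, $a\in I$, of size $(M^*)^{O(1)}$ with
\begin{align*}
 p_i&\equiv\gamma_i \bmod q_i,\\
 p_{ij}&\equiv\gamma_i \bmod q_i,\qquad
 p_{ij}\equiv\gamma_j^{-1} \bmod q_j,\qquad
 p_{ij}\equiv\gamma_{ij} \bmod q_{ij},
\end{align*}
and with each $p_a$ congruent to $1$ modulo all the $q_b$ not listed for it.
These primes lie in distinct invertible classes modulo $M^*$. Hence
$N_n:=\prod_ap_a$ is squarefree and coprime to $M^*$, and
$\log N_n=O(n^4\log n)$.

We describe a graph on $\{1,\ldots,n\}$ by the indicators $x_{ij}\in\{0,1\}$ of
its edges. Fix primitive $q_a$th roots of unity $\eta_a$ and put
\[
 \eta(x)=\prod_i\eta_i\prod_{i<j}\big(x_{ij}+(1-x_{ij})\eta_{ij}\big),
 \qquad
 M(x)=\prod_iq_i\prod_{x_{ij}=0}q_{ij}.
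\]
Then $\eta(x)$ has order $M(x)$, and $\eta(x)$ is a polynomial in $x$ of
complexity $O(n^2)$.

\begin{proposition}\label{pro:color}
Let $\eta$ be any primitive $M(x)$th root of unity. Then the graph $x$ is
$4$-colorable if and only if $\Phi_{N_n}(\eta)\ne1$.
\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi i/5}$. A character modulo $M(x)$ is a product
$\chi=\prod_a\chi_a$ of characters modulo the primes $q_a\mid M(x)$. Define
$c_a\in\ZZ/5$ by $\chi_a(\gamma_a)=\zeta^{c_a}$. Then
\[
 \chi(p_i)=\zeta^{c_i},\qquad
 \chi(p_{ij})=
 \begin{cases}
  \zeta^{c_i-c_j}&\text{if $ij$ is an edge,}\\
  \zeta^{c_i-c_j+c_{ij}}&\text{otherwise.}
 \end{cases}
\]
If none of these values is $1$, then $i\mapsto c_i$ is a proper coloring with the
four nonzero elements of $\ZZ/5$. So if the graph is not $4$-colorable,
Lemma~\ref{le:char}(1) gives $\Phi_{N_n}(\eta)=1$.

Conversely, let $i\mapsto c_i\in\ZZ/5\setminus\{0\}$ be a proper coloring. For
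every non-edge $ij$ choose $c_{ij}\notin\{0,c_j-c_i\}$. The subgroup of
$(\ZZ/q_a)^\times$ generated by $\gamma_a$ and $-1$ is isomorphic to
$\ZZ/5\times\ZZ/2$. Hence $\gamma_a\mapsto\zeta^{c_a}$, $-1\mapsto1$ extends to a
character $\chi_a$ modulo $q_a$. It is even. Since $c_a\ne0$ it is nontrivial,
and therefore primitive. The product $\chi$ of the $\chi_a$ with $q_a\mid M(x)$ is
even and primitive modulo $M(x)$, and $\chi(p_a)\ne1$ for all $a\in I$. Now apply
Lemma~\ref{le:char}(2).
\end{proof}

The element $\theta$ plays here the role of the graph polynomial evaluated at
roots of unity, a familiar way to detect colorings; compare Alon and
Tarsi~\cite{alta}.

We also need a size estimate. On the unit circle we have $|\Phi_N|\le2^N$. So if
$\eta$ has order $M$, then $\alpha=\Phi_N(\eta)-1$ is an algebraic integer of
degree at most $M$ whose conjugates have absolute value at most $2^{N+1}$.
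If $\alpha\ne0$, its norm is a nonzero integer, and we obtain
\begin{equation}\label{eq:liouville}
 |\mathrm{Norm}(\alpha)|\le2^{(N+1)M},\qquad |\alpha|\ge2^{-(N+1)M}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complexity of Cyclotomic Polynomials}\label{se:lower}

In this section $N=N_n$. Recall that $4$-colorability is NP-complete.

\subsection{Evaluation over Prime Fields}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Let $\Delta$ be the product of the absolute norms of the nonzero numbers
$\Phi_N(\eta(x))-1$, taken over all graphs $x$. By~(\ref{eq:liouville}), $\Delta$
has at most $2^{n^{O(1)}}$ prime divisors.

For a prime $t\le T$, let $\ell_t$ be the least prime congruent to $1$ modulo
$tM^*$. By Linnik's theorem, $\log\ell_t=O(\log(TM^*))$. A given prime $\ell$
equals $\ell_t$ for at most $\log_2\ell$ values of $t$, because each such $t$
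divides $\ell-1$. So for a suitable $T=2^{n^{O(1)}}$, there are more distinct
primes $\ell_t$ than prime divisors of $\Delta$. We obtain a prime
$\ell\equiv1\pmod{M^*}$ with $n^{O(1)}$ bits that does not divide~$\Delta$.

Since $\ell\equiv1\pmod{M^*}$, there is a ring morphism
$\ZZ[e^{2\pi i/M^*}]\to\FF_\ell$. It maps each nonzero $\Phi_N(\eta(x))-1$ to a
nonzero element, as this number divides its norm. Given the images of the
$\eta_a$ as advice, we compute the image of $\eta(x)$ and evaluate $\Phi_N$
there. By Proposition~\ref{pro:color}, this decides $4$-colorability.
\end{proof}

\subsection{Elimination of Constants}

The {\em weight} of an integer polynomial is the sum of the absolute values of
its coefficients. We use the following theorem of
B\"urgisser~\cite[Thm.~4.4]{buer:00}. Assume GRH. Consider a system of equations
over $\ZZ$ in $k$ unknowns, of degree at most $d\ge k$ and weight at most $w$,
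that is solvable over~$\CC$. Then the number of primes $\ell\le T$ for which it
is solvable over $\FF_\ell$ is at least
\[
 \pi(T)/d^{O(k)}-T^{1/2}\log(wT),
\]
regardless of the number of equations. The next lemma is a standard consequence.

\begin{lemma}\label{le:const}
Assume GRH. If $P\in\CC[x_1,\ldots,x_m]$ and $L(P)\le s$, then the set
$E=\{x\in\{0,1\}^m\mid P(x)=0\}$ has a Boolean circuit of size $(s+m)^{O(1)}$.
\end{lemma}

\begin{proof}
Replace the $O(s)$ constants of a program for $P$ by unknowns~$c$. The program
then computes a polynomial $F\in\ZZ[x,c]$ of degree at most $2^s$ and weight at
most $2^{2^s}$. The system
\[
 F(x,c)=0\quad(x\in E),\qquad v\prod_{x\in\{0,1\}^m\setminus E}F(x,c)=1
\]
in the unknowns $c,v$ is solvable over $\CC$. Its degree and the logarithm of its
weight are $2^{O(s+m)}$. By the quoted theorem it has a solution over some
$\FF_\ell$ with $\log\ell=(s+m)^{O(1)}$. Running the program over $\FF_\ell$ with
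this solution decides~$E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Apply Lemma~\ref{le:const} to $P(x)=\Phi_N(\eta(x))-1$, which has complexity at
most $L(\Phi_N)+O(n^2)$, and use Proposition~\ref{pro:color}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rad}]
The polynomial $h=\prod_{p\mid N}(Y^{N/p}-1)$ has complexity $O(\log^2N)$. Its
radical is $\Psi=(Y^N-1)/\Phi_N$. As $N$ has at least two prime factors,
$\deg\Psi\ge\sqrt N$. So the radical conjecture forces $L(\Psi)=n^{O(1)}$.
We have $\eta(x)^N\ne1$. Hence $\Psi(\eta(x))-\eta(x)^N+1$ vanishes exactly when
$\Phi_N(\eta(x))=1$, and Lemma~\ref{le:const} applies as before.
\end{proof}

\subsection{Divisions and Approximations}

A program with divisions may be undefined at all the points $\eta(x)$, so the
previous argument does not apply. We evaluate near these points instead. We
guess the program and verify it by a self-reduction, in the manner of Kabanets
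and Impagliazzo~\cite{kaim}.

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
Enumerate the prime factors of $N$ as $p_1,\ldots,p_r$ and put
$f_j=\Phi_{p_1\cdots p_j}$. Then $f_0=Y-1$ and
$f_j(Y)f_{j-1}(Y)=f_{j-1}(Y^{p_j})$. By keeping numerators and denominators
separately, the hypothesis gives $f_j=A_j/B_j$ with $B_j\neq0$ and
$L(A_j),L(B_j)\le s=n^{O(1)}$.

Consider the generic program $u_0=1$, $u_1=Y$,
\[
 u_{i+1}=\Big(\sum_{k\le i}\alpha_{ik}u_k\Big)\Big(\sum_{k\le i}\beta_{ik}u_k\Big)
 \qquad(1\le i\le s),
\]
with output $\sum_k\lambda_ku_k$. It computes every polynomial of complexity at
most $s$ for suitable values of its parameters, and only polynomials of
complexity $O(s^2)$. Represent each $A_j$ and $B_j$, $j\ge1$, by such a program
with unknown complex parameters, and put $A_0=Y-1$, $B_0=1$. By induction on $j$,
the conditions $B_j\ne0$ and
\begin{equation}\label{eq:self}
 A_j(Y)A_{j-1}(Y)B_{j-1}(Y^{p_j})=A_{j-1}(Y^{p_j})B_j(Y)B_{j-1}(Y)
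 \qquad(1\le j\le r)
\end{equation}
imply $A_r/B_r=\Phi_N$. They can be satisfied by hypothesis.

Heintz and Schnorr~\cite{hesc} proved that for every $s'$ there is a set of
$s'^{O(1)}$ integers with $s'^{O(1)}$ bits on which no nonzero polynomial in
$\CC[Y]$ of complexity at most $s'$ vanishes identically. We take such a set as
advice, together with the primes $p_a$ and $q_a$. Then~(\ref{eq:self}) is
equivalent to polynomially many equations in the parameters. The condition
$B_j\ne0$ says that there is a point where $B_j$ does not vanish.

Given a graph $x$, put $M=M(x)$. Let $K$ be the least power of two with
$K\ge4NM$, and let $\delta=2^{-K}$. Consider the sentence asserting that there are
parameters as above and $\eta,y\in\CC$ with
\begin{gather*}
 \eta^M=1,\qquad \eta^{M/q}\ne1\ \text{ for all primes $q\mid M$},\\
 |y-\eta|\le\delta^2,\qquad B_r(y)\ne0,\qquad
 |A_r(y)-B_r(y)|\le\delta\,|B_r(y)| .
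\end{gather*}
Using repeated squaring and variables for the intermediate results, this becomes
an existential sentence over $\RR$ that can be written down in polynomial time
from $x$ and the advice.

On the disk of radius $2$ we have $|\Phi_N'|\le N3^N\le\delta^{-1}$. Hence
$|y-\eta|\le\delta^2$ implies $|\Phi_N(y)-\Phi_N(\eta)|\le\delta$. If the graph is
not $4$-colorable, then $\Phi_N(\eta)=1$. Any $y$ this close to $\eta$ with
$B_r(y)\ne0$ then satisfies the last inequality, so the sentence is true. If the
graph is $4$-colorable, then $|\Phi_N(\eta)-1|\ge4\delta$ by
Proposition~\ref{pro:color} and~(\ref{eq:liouville}), so the sentence is false.
Thus non-$4$-colorability is in $\ERpoly$.
\end{proof}

\begin{proposition}\label{pro:border}
Suppose that $\bL(\Phi_N)$ is polynomially bounded in $\log N$. Then there are real
polynomials $P_n(x)$ of complexity $n^{O(1)}$ that are positive on the
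$4$-colorable graphs with $n$ vertices and negative on the others.
\end{proposition}

\begin{proof}
Let $t>0$ be the least nonzero value of $|\Phi_N(\eta(x))-1|$. There is a
polynomial $F\in\CC[Y]$ with $L(F)\le\bL(\Phi_N)$ that differs from $\Phi_N$ by
less than $t/2$ at each of the finitely many points $\eta(x)$. Take
$P_n(x)=|F(\eta(x))-1|^2-t^2/4$. For real $x$, this is computed by keeping real
and imaginary parts separately.
\end{proof}

So either an NP-complete problem can be solved by a short real straight-line
program followed by one sign test, or the degree cannot be omitted
from~(\ref{eq:buer}), even for the irreducible polynomials $g_N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications to Decision Complexity}\label{se:appl}

\subsection{Irreducible Curves}

From now on $N$ is arbitrary again. The next lemma produces irreducible curves
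from greatest common divisors.

\begin{lemma}\label{le:pencil}
Let $0\ne h\in\QQ[Y]$, let $D$ be the monic greatest common divisor of $Y^N-1$
and $h$, and put
\[
 g=\frac{Y^N-1+Zh}{D}.
\]
Then $g$ is the irreducible generator of a curve both in $\RR^2$ and in $\CC^2$.
If $h$ has a division-free program of length $s$ with rational constants, then
$C(g)=O(s+\log N+1)$ over both fields. Moreover, $g(Y,0)$ is the product of the
$Y-\xi$ over all $\xi$ with $\xi^N=1$ and $h(\xi)\ne0$.
\end{lemma}

\begin{proof}
We have $g=A+ZB$ with coprime $A,B\in\QQ[Y]$ and $B\ne0$. Hence $g$ is irreducible
over $\CC$. It has infinitely many real zeros, so it also generates the ideal of
its real zero set. The description of $g(Y,0)=A$ is clear.

Put $f=Y^N-1+Zh=Dg$. On input $(y,z)$, test whether $y^N=1$ and $h(y)=0$. If not,
then $D(y)\ne0$, and $g(y,z)=0$ is equivalent to $f(y,z)=0$. Otherwise $y$ is a
simple root of $D$, and $\partial_Yf(y,z)=D'(y)g(y,z)$ with $D'(y)\ne0$. In this
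case we test whether $\partial_Yf(y,z)=0$. Both $f$ and $\partial_Yf$ can be
evaluated with $O(s+\log N+1)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curve}]
Apply Lemma~\ref{le:pencil} with $h=\prod_{p\mid N}(Y^{N/p}-1)$. This gives $g_N$,
and $L(\Phi_N)\le L(g_N)$. Since $g_N$ is linear in $Z$, the polynomial $\Phi_N$ is
a linear combination of $g_N(Y,z_1)$ and $g_N(Y,z_2)$ for any $z_1\ne z_2$.
Choosing $z_1,z_2$ such that no divisor in a given program becomes zero, we get
$\Ld(\Phi_N)\le2\Ld(g_N)+3$. A real program is also a complex one, so the
remaining claims follow from Theorem~\ref{th:main}.
\end{proof}

\subsection{Counting}

We now prove Theorem~\ref{th:collapse}(2). We first show that (\ref{Q2}) makes
many products of cyclotomic polynomials easy. We then recover a given counting
function from their second logarithmic derivatives at roots of unity.

Following Plaisted~\cite{plai}, we identify a divisor of a squarefree integer $N$
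with the bit vector that indicates its prime factors.

\begin{lemma}\label{le:products}
Assume {\rm(\ref{Q2})} over $\RR$ or over $\CC$. Let $N>1$ be squarefree, and let
$S$ be a set of divisors of $N$ decided by a Boolean circuit of size $t$. Then
$G_S=\prod_{e\in S}\Phi_e$ has complexity $(t+\log N)^{O(1)}$.
\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$. For a prime $p\mid N$, the polynomial
\[
 b_p=1-\frac1p\sum_{j<p}Y^{jN/p}
\]
has complexity $O(\log N)$, since a geometric sum can be computed by doubling.
At an $N$th root of unity $\xi$, it equals $1$ if $p$ divides the order of $\xi$,
and $0$ otherwise. Arithmetize the Boolean circuit and substitute the $b_p$ for
its inputs. The resulting $h\in\QQ[Y]$ satisfies $h(\xi)\ne0$ exactly when the
order of $\xi$ lies in~$S$. Lemma~\ref{le:pencil} gives $g$ with $g(Y,0)=G_S$ and
$C(g)=O(t+\log^2N)$.
\end{proof}

Put $\partial=Y\frac{d}{dY}$ and $\kappa(Y)=-Y/(1-Y)^2$, so that
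$\partial^2\log(Y^d-1)=d^2\kappa(Y^d)$. For squarefree $m$, put
$\psi(m)=\prod_{q\mid m}(q+1)$, the product being over primes.

\begin{lemma}\label{le:mean}
For squarefree $m>1$, the mean of $\kappa$ over the primitive $m$th roots of unity
is $\psi(m)/12$.
\end{lemma}

\begin{proof}
We have $\kappa(e^{2\pi ik/m})=1/(4\sin^2(\pi k/m))$. The sum of these values over
$0<k<m$ is $(m^2-1)/12$, by a classical identity. By M\"obius inversion, the sum
over the primitive roots is $\frac1{12}\prod_{q\mid m}(q^2-1)$. Now divide by
their number $\prod_{q\mid m}(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:collapse}(2)]
Let $R\subseteq\{0,1\}^n\times\{0,1\}^m$ be decided by a Boolean circuit of size
$n^{O(1)}$, where $m=n^{O(1)}$. We must compute
$\#R(x)=|\{w\mid(x,w)\in R\}|$. We use three disjoint families of distinct odd
primes.
\begin{itemize}
\item The set $\mathcal Q$ of the first $2n$ odd primes, labelled $q_{i,b}$ for
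$i\le n$ and $b\in\{0,1\}$.
\item For $q\in\mathcal Q$ and $1<u<q$, a prime $r_{q,u}$ congruent to $u$ modulo
$q$ and to $1$ modulo the other elements of $\mathcal Q$.
\item Further primes $a_{j,b}$ for $j\le n+m$ and $b\in\{0,1\}$.
\end{itemize}
By Linnik's theorem they can be chosen so that their product $N$ has $n^{O(1)}$
bits.

Introduce a variable $T_p$ for each prime $p\mid N$, and put
$T_d=\prod_{p\mid d}T_p$. To a multilinear polynomial
$\Gamma=\sum_{d\mid N}c_dT_d$ we assign the rational function
\[
 K_\Gamma=\sum_{d\mid N}c_d\,d^2\kappa(Y^d)
         =\sum_{e\mid N}\sigma(e)\,\partial^2\log\Phi_e ,
 \qquad\text{where }\ \sigma(e)=\sum_{e\mid d\mid N}c_d .
\]
The number $\sigma(e)$ is obtained by differentiating $\Gamma$ once with respect
to each $T_p$ with $p\mid e$, and then setting all variables to~$1$. We choose
$\Gamma=\mathcal A\,\Gamma'$, where
\begin{align*}
 \mathcal A&=\prod_{q\in\mathcal Q}\frac1{q-1}
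   \Big(1+\sum_{1<u<q}\frac{T_{r_{q,u}}}{r_{q,u}^2}\Big),\\
 \Gamma'&=\sum_{v\in R}\ \prod_{j=1}^{n+m}
   \frac{T_{a_{j,v_j}}-1}{a_{j,v_j}^2-1}\
   \prod_{i=1}^n\Big(1-\frac{T_{q_{i,v_i}}}{q_{i,v_i}^2}\Big).
\end{align*}

\smallskip\noindent
{\bf Claim 1.} There are polynomials $U,V$ of complexity $n^{O(1)}$ with
$K_\Gamma=U/V$, such that $V$ vanishes only at $N$th roots of unity.

\smallskip
The term of $v$ contributes to $\sigma(e)$ only if the primes $a_{j,b}$ dividing
$e$ are exactly the $a_{j,v_j}$. Thus at most one $v$ contributes, and it can be
read off from $e$. Its contribution is a product of polynomially many explicit
rational numbers, since the factors involve disjoint sets of variables. The
integer
\[
 \Lambda=\prod_{q\in\mathcal Q}(q-1)\prod_{p\mid N}p^2(p^2-1)
\]
is a common denominator. So $\Lambda\sigma(e)$ is an integer with $n^{O(1)}$ bits,
computed from $e$ by a Boolean circuit of size $n^{O(1)}$. Separating signs and
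binary digits, we get
\[
 \Lambda K_\Gamma=\sum_k2^k\big(\partial^2\log G_{S_k^+}
                               -\partial^2\log G_{S_k^-}\big),
\]
with polynomially many sets $S_k^\pm$, each decided by a circuit of polynomial
size. The claim follows from Lemma~\ref{le:products} and the formula
$\partial^2\log G=(G\,\partial^2G-(\partial G)^2)/G^2$.

\smallskip\noindent
{\bf Claim 2.} Let $x\in\{0,1\}^n$, and let $\eta$ have order
$M=2\prod_iq_{i,x_i}$. Then $K_\Gamma(\eta)=M\cdot\#R(x)/8$.

\smallskip
As $N$ is odd and $M$ is even, no term has a pole at $\eta$. The indices $\rho$ of
the monomials $T_\rho$ of $\mathcal A$ run exactly once through the invertible
residues modulo $2\prod_{q\in\mathcal Q}q$. Let $d$ be a divisor of $N$ that
contains none of the primes $r_{q,u}$. Then $\eta^{d\rho}$ runs uniformly through
the primitive roots of unity of order $M/\gcd(M,d)$. By Lemma~\ref{le:mean},
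\[
 K_{\mathcal AT_d}(\eta)=\frac{\psi(M)}{12}\cdot\frac{d^2}{\psi(\gcd(M,d))}.
\]
By linearity, $K_\Gamma(\eta)$ is $\psi(M)/12$ times the value of $\Gamma'$ at the
point with $T_p=p^2$ for $p\nmid M$ and $T_p=p^2/(p+1)$ for $p\mid M$. At this
point each factor involving a prime $a_{j,b}$ equals~$1$. The factor $1-T_q/q^2$
equals $0$ if $q\nmid M$, and $q/(q+1)$ if $q\mid M$. So only the $v\in R$ of the
form $(x,w)$ contribute, and
\[
 K_\Gamma(\eta)=\frac{\psi(M)}{12}\,\#R(x)\prod_i\frac{q_{i,x_i}}{q_{i,x_i}+1}
 =\frac M8\,\#R(x).
\]

\smallskip
To finish, fix primitive $q_{i,b}$th roots of unity $\eta_{i,b}$. Then
\[
 \eta=-\prod_i\big((1-x_i)\eta_{i,0}+x_i\eta_{i,1}\big)
\]
and $M$ are polynomials in $x$ of complexity $O(n)$. The polynomial
\[
 8U(\eta)-M\,V(\eta)\sum_{k=0}^m2^ky_k
\]
has complexity $n^{O(1)}$. At a Boolean point $(x,y)$, it vanishes exactly when
$y$ is the binary expansion of $\#R(x)$. By Lemma~\ref{le:const}, the graph of
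$\#R$ has Boolean circuits of polynomial size. Moreover, (\ref{Q2}) implies
$\NP\subseteq\Ppoly$ by Theorem~\ref{th:curve}. Hence $y$ can be found from $x$,
bit by bit, by circuits of polynomial size.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences of a Collapse}\label{se:converse}

We assume~(\ref{eq:sum}) over $\CC$ and prove Theorem~\ref{th:collapse}(1).
A decision tree determines $g$ up to a power through greatest common divisors.
We express these by a bounded number of nested exponential sums.

Fix a parameter $s\ge2$. We call a polynomial {\em easy} if its complexity is
$s^{O(1)}$. Easy polynomials have degree $2^{s^{O(1)}}$, and all indices below
range over integers of that size. A family $F_k$ is {\em easy in $k$} if it arises
from one easy polynomial by substituting the binary digits of $k$. For instance,
$u^k=\prod_i(1-k_i+k_iu^{2^i})$ is easy in $k$ if $u$ is easy. So is any
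$0$-$1$ function of $k$ with a Boolean circuit of size $s^{O(1)}$.
By~(\ref{eq:sum}), the sum of an easy family over an interval is easy. We apply
this a bounded number of times in succession, so all bounds stay polynomial.

\subsection{Coefficients and Power Series}

\begin{lemma}\label{le:series}
\begin{enumerate}
\item[\rm(1)] If $F(X,T)$ is easy, then its coefficient $[T^j]F$ is easy in~$j$.
In particular, truncations of $F$ with respect to $T$ are easy.
\item[\rm(2)] The numbers $1/k!$ and $1/k$ are easy in $k\ge1$. In particular,
truncations of $\exp T$ and $\log(1+T)$ are easy.
\item[\rm(3)] If $F,G$ are easy and nonzero, and $F=G\,g^e$ for a polynomial $g$
and an integer $e\ge1$, then $g$ is easy.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be a power of two exceeding $\deg_TF$ and all indices $j$ considered.
Let $\omega$ be a primitive $J$th root of unity. Then
$[T^j]F=J^{-1}\sum_{i<J}F(X,\omega^i)\,\omega^{-ij}$.

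(2) By (1), $\binom ab=[T^b](1+T)^a$ is easy in $a$ and $b$. For $b\in\{0,1\}$ we
have
\[
 (2a+b)!=(1+2ab)\binom{2a}{a}(a!)^2 .
\]
Applying this along the binary digits of $k$, as in Shamir~\cite{sham}, shows
that $k!$ is easy in~$k$. For a fixed upper bound $J$ on $k$, we have
$1/k!=\binom Jk(J-k)!/J!$, where $J!$ is a constant. Finally, $1/k=(k-1)!/k!$.

(3) After a shift of the variables and a scaling, we may assume
$F(0)=G(0)=g(0)=1$. Then
\[
 g(TX)=\exp\big((\log F(TX)-\log G(TX))/e\big)
\]
as power series in $T$. Use the truncated series from (2), truncate the result
after $T^{\deg g}$ by (1), and set $T=1$.
\end{proof}

\subsection{Selection of Factors}

Let $f\in\CC[X,Y]$ be monic in $Y$, with roots $\rho_1,\ldots,\rho_d$ in an
algebraic closure of $\CC(X)$, listed with multiplicity. For $w\in\CC[X,Y]$ put
\[
 f_w=\prod_{i:\ w(X,\rho_i)=0}(Y-\rho_i).
\]
This is the product of those irreducible factors of $f$ that divide $w$, each with
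its multiplicity in $f$. Selecting roots by means of an auxiliary variable, as we
do next, follows Andrews and Wigderson~\cite{anwi}.

\begin{lemma}\label{le:filter}
If $f$ and $w$ are easy, then so is $f_w$.
\end{lemma}

\begin{proof}
The reversed polynomial $\tilde f=\prod_i(1-\rho_iT)$ is easy by
Lemma~\ref{le:series}(1). The power sums $\pi_j=\sum_i\rho_i^j$ satisfy $\pi_0=d$
and $\pi_j=-j\,[T^j]\log\tilde f$ for $j\ge1$. Hence they are easy in~$j$.

Take new variables $U,Y'$ and put $W(Y')=w(X,Y')+U(Y-Y')$. Then
\[
 \tau_k=\sum_iW(\rho_i)^k=\sum_j\pi_j\,[Y'^j]W^k
\]
is easy in $k$. By Newton's identities,
\[
 \prod_iW(\rho_i)=[T^d]\exp\Big(\sum_{k=1}^d(-1)^{k-1}\tau_kT^k/k\Big),
\]
so this product is easy. Its lowest nonzero coefficient with respect to $U$ is
$c\,f_w$, where $c$ is the product of the nonzero values $w(X,\rho_i)$. Thus
$c\,f_w$ is easy. So is $c$, which is its leading coefficient with respect to~$Y$.
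Now apply Lemma~\ref{le:series}(3) with $e=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:collapse}(1)]
Let $g$ be irreducible, put $s=C(g)+2$, and take an optimal tree for the zero set
of~$g$. Along a path, write each intermediate result as a numerator and a
denominator. The set of inputs following the path then has the form
\[
 \{f_1=\cdots=f_t=0,\ h\ne0\},
\]
where we omit equations that hold identically. The polynomials $f_1,\ldots,f_t,h$
can be computed together with $O(s)$ operations, and so they involve $O(s)$
variables.

The zero set of $g$ is irreducible and is the union of finitely many such sets.
Hence one of them is dense in it, and we fix this one. It is not open in $\CC^n$,
so $t\ge1$. By density, $g$ divides every $f_i$ and does not divide~$h$.
Conversely, let $g'$ be irreducible, dividing every $f_i$ but not $h$. Then a
dense subset of the zero set of $g'$ lies in that of $g$. So $g'$ is a scalar
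multiple of~$g$.

A linear change of variables, of cost $O(s)$, and a scaling make $f=f_1$ monic in
one variable $Y$. Choose a linear combination $w$ of $f_1,\ldots,f_t$ such that an
irreducible factor of $f$ divides $w$ only if it divides every $f_i$. This is
possible, because only finitely many proper linear subspaces have to be avoided.
Then, up to a scalar,
\[
 f_w=(f_w)_h\cdot g^e\qquad\text{for some } e\ge1 .
\]
Two applications of Lemma~\ref{le:filter} show that $f_w$ and $(f_w)_h$ are easy.
By Lemma~\ref{le:series}(3), $g$ is easy.
\end{proof}

\begin{remark}
The proof uses the tests of the tree to tell $g$ apart from the other factors
of~$f$. A multiple of $g$ alone does not provide this information. We do not know
whether $\VP_\nb=\VNP_\nb$ also implies~(\ref{Q1}).
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
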